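# The Complete Set of Nonlocal Charges of the Harry Dym Equation and a Lax Representation for Its Nonlocal Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** All integrals of motion of the Harry Dym equation that can be written with finitely many products and antiderivatives are determined. They form a free polynomial algebra. Apart from the length of the interval, its generators are the local charges, the three nonlocal series of Brunelli and da Costa, and exactly one further nonlocal charge. The three series are expressed as traces of negative powers of the Lax operator. Every flow they generate is given a Lax representation built from that operator alone.

## 1 Introduction

The Harry Dym equation

$$w_t=(w^{-1/2})_{xxx},\qquad w>0, \tag{1}$$

first reported by Kruskal [1], is an isospectral deformation of the string operator $L=w^{-1}\partial^2$. It is bi-Hamiltonian [2] with respect to $\mathcal D_1=\partial^3$ and $\mathcal D_2=w\partial+\partial w$. The recursion

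$$\mathcal D_1\frac{\delta H_{n+1}}{\delta w}=\mathcal D_2\frac{\delta H_n}{\delta w}, \tag{2}$$

run downwards, produces the local charges

$$H_{-1}=\int 2w^{1/2}dx,\qquad H_{-2}=\int\tfrac18w^{-5/2}w_x^2\,dx,\qquad\dots$$

The local conservation laws of (1) were recently classified by Koval [3].

Run upwards, the recursion becomes nonlocal and leads to the Hunter–Zheng equation [4]

$$w_t=-(\partial^{-2}w)w_x-2(\partial^{-1}w)w. \tag{3}$$

Brunelli and da Costa [5] observed that $\mathcal D_1$ has three Casimirs $H_0^{(\alpha)}$, $\alpha=0,1,2$, with gradients $-1$, $-x$ and $x^2/2$. Each starts a series of nonlocal charges $H_n^{(\alpha)}$ and flows $w_t^{(n,\alpha)}=\mathcal D_2\,\delta H^{(\alpha)}_{n-1}/\delta w$. They computed the first members and found Lax pairs for $n=1,2$. They also asked whether all these charges and Lax pairs can be obtained from $L$, since the usual residue formula does not yield them (see also [6]).

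To our knowledge it has not been decided whether (1) has other nonlocal charges. The closest results concern the Korteweg–de Vries (KdV) equation, to which (1) is related by a reciprocal transformation [7]. Van Eck [8] identified its Wahlquist–Estabrook algebra [9]. Igonin [10] and Igonin and Manno [11] showed that its coverings of arbitrary order are governed by iterated central extensions of $\mathfrak{sl}_2[\lambda]$. These results leave the extensions undetermined, and that is where further charges could lie. Nor do they treat charges containing antiderivatives of densities that are not conserved, such as the $\partial^{-4}w$ occurring in [5].

We will show that exactly one nonlocal charge is missing from the three series, namely

$$G=\int\tfrac18\,(\partial^{-1}w^{1/2})\,w^{-5/2}w_x^2\,dx,\qquad \frac{d}{dt}\,(G-3tH_{-3})=0. \tag{4}$$

It is the image of the Galilean charge of the KdV equation [12]. Once $G$ is added, the list is complete and satisfies no algebraic relation. We will also answer the question of [5], for all $n$, by the formulas

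$$H_n=\frac{2^{-n}}{n+1}\operatorname{Tr}L^{-n-1},\qquad \frac{\partial L}{\partial t}=2^{1-n}\big[(L^{-n})_\epsilon L,\,L\big].$$

Here $(\ )_\epsilon$ multiplies an integral kernel by $\frac12\operatorname{sgn}(x-x')$. The three series come from the choice of boundary conditions in $L^{-1}$.

Sec. 2 treats conservation laws and potentials, with the KdV equation as the model. In Sec. 3 we obtain the trace formula and the two completeness theorems for the Harry Dym equation. Sec. 4 contains the Lax representation, and Sec. 5 the conclusions.

## 2 Conservation Laws and Potentials

A conservation law of an evolution equation is a pair $(\rho,\sigma)$ with $D_t\rho=D_x\sigma$. It is trivial if $\rho=D_xF$ and $\sigma=D_tF$ for some function $F$ of the variables at hand. Given a conservation law, we may adjoin a new variable $p$, its potential, with $D_xp=\rho$ and $D_tp=\sigma$. We may then look for conservation laws that depend on $p$. A finite sequence of such steps will be called a *tower*. Carried on indefinitely, this procedure gives the universal Abelian covering of the equation [13, 14]. All functions below are real and smooth.

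We first consider the KdV equation

$$u_\tau=u_3+6uu_1,\qquad u_k=\partial_y^ku,$$

with total derivatives $D=D_y$ and $D_\tau$. The *order* of a function is the largest $k$ such that it depends on $u_k$. We write $\equiv$ for equality modulo the image of $D$.

Besides $u$, the equation has polynomial conserved densities [12]

$$h_0=u^2,\qquad h_1=u_1^2-2u^3,\qquad h_p=u_p^2+(\text{terms of order}<p),\qquad D_\tau h_p=Dj_p .$$

We take $h_p$ and $j_p$ homogeneous, with $u_k$ of weight $k+2$. In particular $j_0=2uu_2-u_1^2+4u^3$. We will need the relation

$$\partial_uh_p=-(4p+2)h_{p-1}+Dr_p,\qquad p\ge1, \tag{5}$$

where $r_p$ is a homogeneous polynomial of order less than $p-1$.

To see this, solve $D\chi+\chi^2=\kappa^2-u$ by $\chi=\kappa+\sum_{n\ge1}\chi_n\kappa^{-n}$. The $\chi_n$ are conserved densities, and the quadratic part of $\chi$ is $\equiv-\frac1{2\kappa}u(4\kappa^2-D^2)^{-1}u$. The terms of higher degree in $\chi_{2p+3}$ contain at most $2p-2$ derivatives, so integration by parts reduces their order below $p$. We may therefore define $h_p$ by $\chi_{2p+3}\equiv\frac12(-\frac14)^{p+1}h_p$. Equation (5) then follows from $(\partial_u+\frac1{2\kappa}\partial_\kappa)\chi=0$.

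We introduce potentials $v,z_p,g$ by

$$\begin{aligned}Dv&=u,& D_\tau v&=u_2+3u^2,\\ Dz_p&=h_p,& D_\tau z_p&=j_p,\\ Dg&=yu+3\tau u^2,\qquad& D_\tau g&=y(u_2+3u^2)-u_1+3\tau j_0 .\end{aligned}\tag{6}$$

We also adjoin a formal series $\Phi(\lambda)\in SL_2(\mathbb R[[\lambda]])$, with $\Phi_{11}(0)>0$, that solves the linear problem $D\Phi=U\Phi$, $D_\tau\Phi=V\Phi$, where

$$U=\begin{pmatrix}0&1\\ \lambda-u&0\end{pmatrix},\qquad V=\begin{pmatrix}-u_1&4\lambda+2u\\(4\lambda+2u)(\lambda-u)-u_2&u_1\end{pmatrix}.\tag{7}$$

Let $\mathcal A_p$ be the algebra of functions of $\tau,y,v,g,z_0,\dots,z_p$, finitely many $u_k$, and $\Phi \bmod\lambda^k$ for some $k$. Put $\mathcal A=\bigcup_p\mathcal A_p$.

We identify $a\in\mathfrak{sl}_2[\lambda]$ with the vector field $\Phi\mapsto a^{\mathsf T}\Phi$, which preserves brackets. Let $e_+,e_-,e_0$ be the standard basis of $\mathfrak{sl}_2$. On $\mathcal A_0$ we have

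$$D=\sum_k u_{k+1}\partial_{u_k}+X_0+uX_1+u^2X_2,$$

and the part of $D_\tau$ that is free of the $u_k$ is a vector field $T$. Explicitly,

$$\begin{aligned}X_0&=\partial_y+e_-+\lambda e_+,& X_1&=\partial_v+y\partial_g-e_+,\\ X_2&=\partial_{z_0}+3\tau\partial_g,& T&=\partial_\tau+4\lambda(e_-+\lambda e_+).\end{aligned}\tag{8}$$

**Lemma 1.** *If $F\in\mathcal A$ and $DF=0$, then $F$ depends only on $\tau$.*

*Proof.* Let $F\in\mathcal A_p$. If $F$ had order $n\ge p$, the coefficient of $u_{n+1}$ in $DF$ would be nonzero. So its order is less than $p$. For $p\ge1$ the coefficient of $u_p^2$ in $DF$ is then $\partial F/\partial z_p$, and so $F\in\mathcal A_{p-1}$.

We descend in this way to $p=0$, where $X_0F=X_1F=X_2F=0$. Now

$$[X_0,X_1]=\partial_g+e_0,\qquad [X_1,[X_0,X_1]]=2e_+,\qquad [e_+,X_0]=e_0 .$$

Applying $\operatorname{ad}e_0$ once and twice to $X_0$ yields $e_-$ and $\lambda e_+$. Hence $X_0,X_1,X_2$ generate $\mathfrak{sl}_2[\lambda]$ and span, with their brackets, every direction except $\partial_\tau$. ∎

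The next theorem says that $\mathcal A$ has no nontrivial conservation law. The extra term on the right of (9) is included because the induction needs it.

**Theorem 1.** *Let $\rho,\sigma\in\mathcal A_p$, with $\rho$ of order at most $p$, and suppose that*

$$D_\tau\rho-D\sigma=\mu(\tau)\,h_{p+1}. \tag{9}$$

*Then $\mu=0$, and $\rho=DF$, $\sigma=D_\tau F$ for some $F\in\mathcal A_p$.*

*Proof. Step 1: the highest derivatives.* This step is an order reduction of the kind used in [10]. Write $D=D^0+A$ and $D_\tau=D^0_\tau+B$, where $D^0$ and $D_\tau^0$ act only on the $u_k$. Add a coordinate $q$ and put

$$\mathbf A=A+\rho\,\partial_q,\qquad \mathbf B=B+\sigma\,\partial_q,\qquad N=\mu\,\partial_q,\qquad\nabla=D^0+\operatorname{ad}\mathbf A .$$

Then (9) becomes

$$\nabla\mathbf B=D^0_\tau\mathbf A-h_{p+1}N. \tag{10}$$

In this step a subscript $k$ on $\mathbf A$ denotes $\partial/\partial u_k$, and $\nabla'=\nabla-u_{p+1}\partial_{u_p}$. We compute modulo the image of $\nabla$ and modulo terms of order at most $p+1$ that are affine in $u_{p+1}$. Only two terms of $D^0_\tau\mathbf A$ survive:

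$$\begin{aligned}\mathbf A_pu_{p+3}&\sim(\nabla^2\mathbf A_p)u_{p+1}\sim\big(\tfrac12\nabla\mathbf A_{pp}+\nabla'\mathbf A_{pp}+\mathbf A_{p,p-1}\big)u_{p+1}^2,\\ \mathbf A_{p-1}u_{p+2}&\sim-\mathbf A_{p,p-1}u_{p+1}^2 .\end{aligned}$$

Their sum is $\frac12\mathbf A_{ppp}u_{p+1}^3+\frac32(\nabla'\mathbf A_{pp})u_{p+1}^2$. An element of the image of $\nabla$ that has order at most $p+1$ is affine in $u_{p+1}$. Therefore (10) gives

$$\mathbf A_{ppp}=0,\qquad\nabla\mathbf A_{pp}=\tfrac23N. \tag{11}$$

*Step 2: the case $p=0$.* By (11), $\mathbf A=\mathbf X_0+u\mathbf X_1+u^2\mathbf X_2$, with

$$[\mathbf X_0,\mathbf X_2]=\tfrac13N,\qquad[\mathbf X_1,\mathbf X_2]=0. \tag{12}$$

The field $N$ commutes with all the $\mathbf X_i$. Hence $\mathbf X_2$ commutes with all iterated brackets of $\mathbf X_0$ and $\mathbf X_1$. Put $\mathbf X_3=[\mathbf X_0,\mathbf X_1]$ and $\mathbf X_4=[\mathbf X_1,\mathbf X_3]$, and write

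$$\mathbf B=\mathbf A_uu_2-\mathbf X_2u_1^2-[\mathbf A,\mathbf A_u]u_1+\mathbf C .$$

Equation (10) reduces to $\nabla\mathbf C=(6u\mathbf A_u+[\mathbf A,\mathbf X_3])u_1+2u^3N$. It follows that

$$\mathbf C=\mathbf T+u[\mathbf X_0,\mathbf X_3]+u^2(3\mathbf X_1+\tfrac12\mathbf X_4)+4u^3\mathbf X_2,\qquad[\mathbf A,\mathbf C]=2u^3N,$$

where $\mathbf T$ is free of the $u_k$. Comparing powers of $u$, we get

$$\begin{aligned}[\mathbf X_0,\mathbf T]&=0,&[\mathbf T,\mathbf X_1]&=[\mathbf X_0,[\mathbf X_0,\mathbf X_3]],\\ [\mathbf T,\mathbf X_2]&=3\mathbf X_3+\tfrac32[\mathbf X_0,\mathbf X_4],\qquad&[\mathbf X_1,\mathbf X_4]&=\tfrac43N .\end{aligned}\tag{13}$$

Apply $\operatorname{ad}\mathbf X_1$ to the third relation. Its left side gives zero, by (12) and the second relation. Its right side gives $3\mathbf X_4-\frac32[\mathbf X_3,\mathbf X_4]$. So $[\mathbf X_3,\mathbf X_4]=2\mathbf X_4$. One more application of $\operatorname{ad}\mathbf X_1$ gives $0=\frac83N$. Thus $\mu=0$.

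With $N=0$, relations (12) and (13) define the Wahlquist–Estabrook algebra $\mathfrak w$ of the KdV equation. Van Eck's theorem [8] (see also [11]) states that $\mathfrak w$ is the direct sum of $\mathfrak{sl}_2[\lambda]$ and a five-dimensional nilpotent algebra.

The fields (8) satisfy the same relations. They define a homomorphism of $\mathfrak w$ onto

$$\mathfrak{sl}_2[\lambda]\oplus\langle\partial_y,\ \partial_v+y\partial_g,\ \partial_{z_0}+3\tau\partial_g,\ \partial_\tau,\ \partial_g\rangle .$$

This is an isomorphism. Indeed, it maps one copy of $\mathfrak{sl}_2[\lambda]$ onto the other, nonzero ideals of $\mathfrak{sl}_2[\lambda]$ have finite codimension, and both remaining summands have dimension five.

Let $\mathcal F_k$ be the manifold with coordinates $\tau,y,v,g,z_0$ and $\Phi\bmod\lambda^k$, where $k$ is large enough for $\rho$ and $\sigma$. The bold fields define a representation

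$$\xi\mapsto\xi+\theta(\xi)\partial_q,\qquad\theta(\xi)\in C^\infty(\mathcal F_k),$$

of $\mathfrak w$. The ideal $\lambda^k\mathfrak{sl}_2[\lambda]$ is sent to fields $\theta(\xi)\partial_q$, which commute with each other. So $\theta$ vanishes on its commutator, $\lambda^{2k}\mathfrak{sl}_2[\lambda]$.

A basis of $\mathfrak w/\lambda^{2k}\mathfrak{sl}_2[\lambda]$ is a global frame on $\mathcal F_{2k}$. Hence $\theta$ is a one-form on $\mathcal F_{2k}$. It is closed, because $\theta([\xi,\eta])=\xi\theta(\eta)-\eta\theta(\xi)$. Since $\mathcal F_{2k}$ is contractible, $\theta=dF$. Then $\rho=\theta(A)=DF$ and $\sigma=\theta(B)=D_\tau F$.

*Step 3: from $p-1$ to $p$.* Let $p\ge1$ and $\nu=\frac12\partial^2\rho/\partial u_p^2$. Then $\mathbf A_{pp}=2(\partial_{z_p}+\nu\partial_q)$. By (11), $\nu$ has order less than $p$ and

$$D\big(\nu-\tfrac13\mu y\big)=\partial\rho/\partial z_p .$$

Subtract from $(\rho,\sigma)$ the trivial law of $\int_0^{z_p}(\nu-\frac13\mu y)\,dz_p$. The new $\rho$ is independent of $z_p$ and quadratic in $u_p$, with leading coefficient $\frac13\mu y$. A second trivial law, obtained by integrating with respect to $u_{p-1}$, removes the term linear in $u_p$. We are left with

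$$\rho=\tfrac13\mu y\,h_p+\rho',\qquad\rho'\in\mathcal A_{p-1}\text{ of order}<p .$$

Differentiating (9) with respect to $z_p$ and using Lemma 1, we find $\sigma=c(\tau)z_p+\sigma'$ with $\sigma'\in\mathcal A_{p-1}$. Thus

$$D_\tau\rho-D\sigma'=\mu h_{p+1}+c\,h_p. \tag{14}$$

We now act on (14) with the translation and Galilean symmetries

$$\begin{aligned}Y&=\partial_y+v\partial_g,\\ \Gamma&=\partial_u-6\tau\partial_y+y\partial_v+\tfrac12y^2\partial_g+2v\partial_{z_0}+\sum_{i\ge1}\big(r_i-(4i+2)z_{i-1}\big)\partial_{z_i},\end{aligned}$$

extended to $\Phi$ by $Y\Phi=0$ and $\Gamma\Phi=-\partial_\lambda\Phi$. Both preserve the functions in $\mathcal A_{p-1}$ of order less than $p$. They satisfy

$$[Y,D]=[Y,D_\tau]=[\Gamma,D]=0,\qquad[\Gamma,D_\tau]=6D .$$

These relations follow from (5), (6) and the identities $(\partial_u+\partial_\lambda)U=0$ and $(\partial_u+\partial_\lambda)V=6U$. For the last relation on $z_i$, note that $([\Gamma,D_\tau]-6D)z_i$ is a homogeneous differential polynomial of positive weight. It is annihilated by $D$, and so it vanishes.

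Applying $Y$ to (14) gives

$$D_\tau(Y\rho')+\tfrac13\frac{d\mu}{d\tau}h_p\in D\mathcal A_{p-1}.$$

By the induction hypothesis, $\mu$ is constant.

Next, $\Gamma\rho=-2\tau\mu h_p+\rho''$ with $\rho''\in\mathcal A_{p-1}$ of order less than $p$. Also $\Gamma h_p=D(\Gamma z_p)$ with $\Gamma z_p\in\mathcal A_{p-1}$. Applying $\Gamma$ to (14) and using (5) for $h_{p+1}$, we obtain

$$D_\tau\rho''-2\mu h_p+(4p+6)\mu h_p\in D\mathcal A_{p-1}.$$

The induction hypothesis gives $(4p+4)\mu=0$, so $\mu=0$. Finally, (14) now reads $D_\tau\rho'-D\sigma'=c\,h_p$. A third use of the induction hypothesis shows that $c=0$ and that $(\rho',\sigma')$ is trivial. ∎

## 3 The Harry Dym Charges

We begin with a closed formula for the three series. Let $w$ be positive on $[0,\ell]$. Let $P=(f_-,f_+)$ be a pair of polynomials of degree at most one, with Wronskian $W(f_-,f_+)=f_-f_+'-f_-'f_+=1$. The integral operator $L_P^{-1}$ with kernel

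$$f_-(x_<)f_+(x_>)\,w(x'),\qquad x_<=\min(x,x'),\quad x_>=\max(x,x'),$$

is an inverse of $L$. Write the kernel of $L_P^{-n-1}$ as $k_n(x,x')w(x')$.

Let $\psi_-$ and $\psi_+$ be the solutions of $\psi_{xx}=\lambda w\psi$ with the Cauchy data of $f_-$ at $0$ and of $f_+$ at $\ell$, respectively. For small $\lambda$ the resolvent kernel gives

$$\sum_{n\ge0}\lambda^nk_n(x,x')=\frac{\psi_-(x_<)\psi_+(x_>)}{\Delta_P},\qquad\Delta_P=W(\psi_-,\psi_+). \tag{15}$$

We define

$$H_n^P=\frac{2^{-n}}{n+1}\operatorname{Tr}L_P^{-n-1},\qquad\gamma_n^P=\frac{\delta H_n^P}{\delta w}=2^{-n}k_n(x,x), \tag{16}$$

where the trace is the integral of the kernel along the diagonal.

A product $f$ of two solutions of $\psi_{xx}=\lambda w\psi$ satisfies $\mathcal D_1f=2\lambda\mathcal D_2f$. So (15) shows that the $H_n^P$ solve (2), starting from $\gamma_0^P=f_-f_+$. Take $P_0=(1,x+1)$, $P_1=(1,x)$ and $P_2=(x,x-1)$. Then

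$$H_n^{(0)}=H_n^{P_1}-H_n^{P_0},\qquad H_n^{(1)}=-H_n^{P_1},\qquad H_n^{(2)}=\tfrac12\big(H_n^{P_1}+H_n^{P_2}\big) \tag{17}$$

solve (2) with the seeds $-1$, $-x$ and $x^2/2$. These are the three series of [5], with a definite choice of the constants of integration.

The kernel of $\mathcal D_1$ is spanned by the three $\gamma_0^{P_i}$. Hence any other choice of constants gives gradients of the form

$$\tilde\gamma_n=\sum_{m\le n}\sum_{i=0}^2c_{m,i}\,\gamma_{n-m}^{P_i},\qquad\partial_xc_{m,i}=0. \tag{18}$$

For example, put $m_i=\int x^iw\,dx$ and use the skew-adjoint antiderivative. Then

$$H_1^{(0)}=\tfrac12\int(\partial^{-1}w)^2dx-\tfrac12m_0m_1-\big(\tfrac14+\tfrac\ell8\big)m_0^2,$$

which is the charge of [5] up to products of Casimirs.

To connect with Sec. 2, put $\beta=w^{-1/2}$. The linear problem of (1) is

$$\psi_{xx}=\lambda w\psi,\qquad\psi_t=\lambda(\beta_x\psi-2\beta\psi_x). \tag{19}$$

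Let $M(\lambda)$ be a unimodular formal solution matrix, with columns $(\psi,\psi_x)^{\mathsf T}$ and

$$M(0)=Z(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$

Put $\Psi=Z^{-1}M=\exp\sum_{n\ge1}\lambda^n\xi_n$. The linear equations for $\Psi$ have coefficients divisible by $\lambda$, so the coefficients of $\Psi$ are obtained from a tower.

At a fixed time, normalize $M=I$ at $x=0$ and evaluate at $x=\ell$. Identifying $a+bx$ with $(a,b)^{\mathsf T}$, we have $\Delta_P=\det(\Psi f_-,f_+)$. Integrating $\partial_xW(\partial_\lambda\psi_-,\psi_+)=-w\psi_-\psi_+$ and using (15), we find

$$-\log\det(\Psi f_-,f_+)=\sum_{n\ge0}2^n\lambda^{n+1}H_n^P. \tag{20}$$

Thus $2^nH_n^P$ equals $-\det(\xi_{n+1}f_-,f_+)$ plus a polynomial in $\xi_1,\dots,\xi_n$. The expression $\det(\xi f_-,f_+)$ is a nondegenerate pairing of $\xi\in\mathfrak{sl}_2$ with the quadratic $f_-f_+$. It follows that $x$ and the $H_n^{(\alpha)}$ with $n\le k-2$ are polynomial coordinates for $M\bmod\lambda^k$, with polynomial inverse. Through (20) we also regard the $H_n^{(\alpha)}$ as potentials.

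Now set

$$\begin{gathered}u=\tfrac12\beta\beta_{xx}-\tfrac14\beta_x^2,\qquad dy=\beta^{-1}dx+u\,dt,\qquad\tau=-\tfrac12t,\\ \Phi=\beta^{-1/2}\begin{pmatrix}1&0\\-\frac12\beta_x&\beta\end{pmatrix}M .\end{gathered}\tag{21}$$

Then $D_x=\beta^{-1}D$ and $D_t=uD-\frac12D_\tau$. Equation (1) reads $\beta_t=-\beta u_1$, which gives $D_tu=-\frac12u_3-2uu_1$. This is the KdV equation of Sec. 2, and (19) becomes (7).

The variables $(x,\beta,\beta_x)$ are coordinates for $\Phi(0)$ on the set $\Phi_{11}(0)>0$. The higher derivatives of $w$ correspond bijectively to $u,u_1,\dots$. Consequently $\mathcal A$ is exactly the algebra of functions of $t,x,w,w_x,\dots$ and of the potentials

$$y,\quad v,\quad z_p\ \ (p\ge0),\quad g,\quad H_n^{(\alpha)}\ \ (n\ge0,\ \alpha=0,1,2). \tag{22}$$

Since $L=\beta^{1/2}(D^2+u)\beta^{-1/2}$, the local charges of the two equations correspond. Up to boundary terms,

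$$H_{-1}=2y,\qquad H_{-2}=-2v,\qquad H_{-3}=-z_0,\qquad G-3tH_{-3}=-2g,$$

and $H_{-p-3}$ is a nonzero multiple of $z_p$.

**Theorem 2.** *The potentials in any tower over the Harry Dym equation can be expressed as smooth functions of $t,x,w,w_x,\dots$ and finitely many of the potentials (22), with any prescribed values at a given point. No potential in (22) can be left out.*

*Proof.* Suppose that the first potentials of the tower have been expressed in $\mathcal A$. The next conservation law is then a closed form $\rho\,dx+\sigma\,dt$ with coefficients in $\mathcal A$. Rewrite it in terms of $dy$ and $d\tau$, and apply Theorem 1 with $p$ large. It equals $dF$ for some $F\in\mathcal A$, and a constant may be added to $F$.

If a potential in (22) had the same derivatives as a function of the remaining variables, their difference would contradict Lemma 1. ∎

In a tower every intermediate density is conserved. We now drop this assumption.

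A *segment* is a positive function $w$ on some interval $[0,\ell]$ that equals $1$ near both ends. Let $\mathcal I$ be the linear span of the constants and of the iterated integrals

$$\int_{0<x_1<\dots<x_m<\ell}\rho_1(x_1)\cdots\rho_m(x_m)\,dx_1\cdots dx_m,$$

where the $\rho_i$ are arbitrary smooth functions of $w$ and finitely many of its derivatives. By the shuffle product formula [15], $\mathcal I$ is an algebra. It contains the integral of every density built from $x$ and local functions by products and antiderivatives.

For $Q\in\mathcal I$, let $\dot Q$ be its derivative in the direction $(w^{-1/2})_{xxx}$. An *integral of motion* is a finite sum $Q=\sum c_i(t)Q_i$, with $Q_i\in\mathcal I$, such that $\partial_tQ+\dot Q=0$ for all $t$ and all segments. This is an infinitesimal condition, so it does not require the flow to preserve segments.

**Theorem 3.** *An element of $\mathcal I$ is the value at $t=0$ of an integral of motion if and only if it is a polynomial in*

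$$\ell,\qquad H_{-n}\ \ (n\ge1),\qquad G,\qquad H_n^{(\alpha)}\ \ (n\ge0,\ \alpha=0,1,2). \tag{23}$$

*The integral of motion is determined by this value, and the generators (23) are algebraically independent.*

*Proof. Step 1: the generators.* At the ends of a segment, $u$ and all its derivatives vanish, and so do the fluxes of $y,v,z_p,g$. Hence the $H_{-n}$ and $G-3tH_{-3}$ are conserved.

At the ends, (19) also reduces to $\psi_t=-2\lambda\psi_x$. So the transfer matrix of the segment satisfies $\dot M=-2\lambda[J,M]$, where $J=\left(\begin{smallmatrix}0&1\\\lambda&0\end{smallmatrix}\right)$. The coefficients of $e^{2\lambda tJ}Me^{-2\lambda tJ}$ are therefore integrals of motion, polynomial in $t$. Together with (20), this proves the "if" part.

*Step 2: a group law.* Let $\mathbb G_k$, $k\ge2$, be the set of points $\pi=(M\bmod\lambda^k,y,v,g,z_0,\dots,z_k)$, with the product

$$\pi\pi'=(MM',\ y+y',\ v+v',\ g+g'+y'v,\ z+z').$$

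This is a unipotent algebraic group. By (6) and (19), right multiplications commute with $D_x$ and $D_t$.

Integrating along a segment $w$ at $t=0$, starting from the identity, gives a point $\pi(w)$. Its coordinates are the generators (23), up to constant factors. If $w'w$ denotes the segment $w'$ followed by $w$, then $\pi(w'w)=\pi(w)\pi(w')$.

The Zariski closure of these points is closed under products, so it is a subgroup. A proper algebraic subgroup of a unipotent group lies in the kernel of a nonzero homomorphism to $\mathbb R$. The Lie algebra of the matrices $M$ is generated by $e_+$ and $\lambda e_-$, and the $g$ direction is a commutator. So these homomorphisms are the linear combinations of $\ell$, $\int w\,dx$, $y$, $v$ and the $z_p$.

The gradients of these functionals are $0$, $1$, $\frac12w^{-1/2}$, and functions of the distinct orders $2,4,6,\dots$ in $w$. No nonzero combination therefore vanishes on all segments. The closure is all of $\mathbb G_k$, which proves algebraic independence.

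*Step 3: a finite-dimensional algebra.* Let $Q$ be an integral of motion, and let $E$ be the span of $1$ and all the $Q(t,\cdot)$. This space is finite-dimensional and stable under the dot. So $Q$ solves a linear differential equation in $E$ and is determined by $Q(0,\cdot)$. We now adapt the minimal realization of series of iterated integrals used in control theory [16].

Let $\rho_1,\dots,\rho_r$ be the densities that occur in $E$. Work in the free associative algebra on letters $\varepsilon_1,\dots,\varepsilon_r$, modulo the words longer than those that occur. For a positive function $w$ on an interval, let $S(w)$ be the value at the right end of the solution of

$$S_x=S\varrho,\qquad\varrho=\sum\rho_i\varepsilon_i,$$

that equals $1$ at the left end. Then $S(w'w)=S(w')S(w)$, and each $R\in E$ is a linear form $\langle R,S(w)\rangle$.

Let $\mathcal K$ be the span of the $S(w)$ over all segments. It is an algebra that contains $1$, the inverses $S(w)^{-1}$ and the derivatives $\dot S(w)$. The subscript $+$ will denote elements without constant term.

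Let $E'$ be the space spanned by the linear forms $k\mapsto\langle R,k'kk''\rangle$ on $\mathcal K$, with $R\in E$ and $k',k''\in\mathcal K$. Viewed as a space of functions of $w$, it is spanned by the functions $w\mapsto R(w'ww'')$. The dot derivative of such a function is

$$\dot R(w'ww'')-\langle R,\dot S(w')S(w)S(w'')\rangle-\langle R,S(w')S(w)\dot S(w'')\rangle,$$

which again lies in $E'$.

The annihilator of $E'$ is a two-sided ideal of $\mathcal K$. Let $\bar{\mathcal K}$ be the quotient, which is dual to $E'$. The transpose of the dot is a linear map $\Lambda$ of $\bar{\mathcal K}$ such that

$$\dot S(w)=\Lambda S(w)\quad\text{in }\bar{\mathcal K}. \tag{24}$$

By the Leibniz rule, $\Lambda$ is a derivation with values in $\bar{\mathcal K}_+$.

*Step 4: a tower.* Let $s$ exceed by three the highest derivative of $w$ occurring in $\varrho$. For each $s$-jet $\eta$, choose a positive function $c_\eta$ on $[0,1]$ that has the jet $\eta$ at $0$ and equals $1$ near $1$. We may choose it to depend smoothly on $\eta$, and to be identically $1$ for the jet of the constant $1$. For example, cut off the Taylor polynomial of $\log w$ and exponentiate.

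Let $\omega$ be positive on $[0,x]$, equal to $1$ near $0$, with jet $\eta$ at $x$. Then $\omega c_\eta$ is a segment of class $C^s$. Both $S$ and $\dot S$ are continuous in the $C^s$ norm. By approximation, $\Sigma=S(\omega)S(c_\eta)$ lies in $\mathcal K$, and (24) holds for $\omega c_\eta$.

Moving the point $x$, or varying $\omega$ in the direction $(\omega^{-1/2})_{xxx}$, gives

$$\begin{aligned}D_x\Sigma&=\Sigma a,& a&=S(c_\eta)^{-1}\big(\varrho S(c_\eta)+D_xS(c_\eta)\big),\\ D_t\Sigma&=\dot S(\omega c_\eta)+\Sigma b,\qquad& b&=S(c_\eta)^{-1}\big(D_tS(c_\eta)-\dot S(c_\eta)\big).\end{aligned}$$

The functions $a$ and $b$ depend only on a finite jet of $\omega$ at $x$, and every such jet occurs. The equations on the left show that they take values in $\mathcal K_+$.

In $\bar{\mathcal K}$ the second equation becomes $D_t\Sigma=\Lambda\Sigma+\Sigma b$. Cross-differentiation gives

$$D_ta-D_xb+[b,a]=\Lambda a .$$

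Since $e^{-t\Lambda}$ is an automorphism, this is the compatibility condition of

$$D_x\Theta=\Theta\,(e^{-t\Lambda}a),\qquad D_t\Theta=\Theta\,(e^{-t\Lambda}b),\qquad\Theta\in1+\bar{\mathcal K}_+. \tag{25}$$

In a basis adapted to the powers of the nilpotent ideal $\bar{\mathcal K}_+$, system (25) is a tower. By Theorem 2 it has a solution $\Theta$ with components in $\mathcal A$. We regard $\Theta$ as a function of $t$, the jet of $w$, and $\pi\in\mathbb G_k$ for some $k$.

*Step 5: polynomiality.* Let $\xi$ generate a one-parameter group of right multiplications of $\mathbb G_k$. The coefficients of (25) do not depend on $\pi$. So $m(\xi)=(\xi\Theta)\Theta^{-1}$ is annihilated by $D_x$ and $D_t$, and by Lemma 1 it is a constant element of $\bar{\mathcal K}_+$. Hence

$$\Theta|_{\pi=\exp\xi}=e^{m(\xi)}\,\Theta|_{\pi=1}.$$

Here $m$ is linear with nilpotent values, and the logarithm on $\mathbb G_k$ is polynomial. Therefore $\Theta$ is polynomial in $\pi$.

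Along a segment $w$ at $t=0$, both $\Sigma$ and $\Theta$ solve the first equation in (25). Let $C$ be the value of $S$ on the constant segment of length one. Then $\Sigma$ equals $C$ at $x=0$ and $S(w)C$ at $x=\ell$. So, in $\bar{\mathcal K}$,

$$S(w)=C\,\big(\Theta|_{x=0}\big)^{-1}\,\Theta|_{x=\ell}\;C^{-1}.$$

The jet of $w$ at both ends is that of the constant $1$, so the right side is a polynomial in $\pi(w)$. Since $Q(0,w)$ is a linear form on $\bar{\mathcal K}$ evaluated at $S(w)$, it is a polynomial in the generators (23). ∎

## 4 Lax Pairs

The local flows have Lax operators obtained by projecting fractional powers of $L$ onto a differential part [5]. For the nonlocal flows we project negative integer powers instead. Put $\epsilon(x)=\frac12\operatorname{sgn}x$, and let $(L_P^{-n})_\epsilon$ be the integral operator with kernel

$$\epsilon(x-x')\,k_{n-1}(x,x')\,w(x').$$

Several ingredients of this construction have appeared before. The diagonal of the Green function generates isospectral deformations of the string in [17, 18]. A triangular splitting of integral operators was used by Li [19] for the Camassa–Holm equation in Lagrangian variables. The generating operator $R_\lambda$ below is of the squared eigenfunction type studied in [20].

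**Theorem 4.** *For every $P$ and every $n\ge1$, the flow $w_t=\mathcal D_2\,\delta H_{n-1}^P/\delta w$ is equivalent to*

$$\frac{\partial L}{\partial t}=[B_n^P,L],\qquad B_n^P=2^{1-n}(L_P^{-n})_\epsilon\,L, \tag{26}$$

*as an identity on smooth functions compactly supported in $(0,\ell)$.*

*Proof.* Let $R_\lambda=\sum_{n\ge1}\lambda^{n-1}(L_P^{-n})_\epsilon$ and $\gamma=\psi_-\psi_+/\Delta_P$. By (15),

$$R_\lambda f=\frac1{2\Delta_P}\Big(\psi_+\int_0^x\psi_-wf\,dx'-\psi_-\int_x^\ell\psi_+wf\,dx'\Big).$$

We have $w\psi_\pm(L-\lambda)f=\partial_xW(\psi_\pm,f)$, and therefore

$$R_\lambda(L-\lambda)f=\gamma f_x-\tfrac12\gamma_xf. \tag{27}$$

On the other hand, differentiating $R_\lambda f$ twice gives

$$(L-\lambda)R_\lambda f=\tfrac12\gamma_xf+w^{-1}(\gamma wf)_x .$$

Subtracting, we find that $[R_\lambda,L]$ is the operator of multiplication by $-w^{-1}\mathcal D_2\gamma$. The coefficient of $\lambda^{n-1}$, together with (16), gives

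$$[B_n^P,L]=-w^{-1}\big(\mathcal D_2\gamma_{n-1}^P\big)L .$$

Since $\partial L/\partial t=-w^{-1}w_tL$, the theorem follows. ∎

Equation (26) is linear in $w_t$ and in $B$. So the combinations (17) of the $B_n^P$ give Lax pairs for all the flows $w_t^{(n,\alpha)}$. By (18), suitable combinations give them for any other choice of the constants of integration as well.

From (27) we also get the explicit form

$$B_n^P=\gamma_{n-1}^P\,\partial-\tfrac12(\gamma_{n-1}^P)_x+2^{1-n}(L_P^{1-n})_\epsilon,$$

where the last term is absent for $n=1$. For $n=1$ and $\alpha=0,1,2$ this yields

$$-\partial,\qquad\tfrac12-x\partial,\qquad\tfrac12x^2\partial-\tfrac12x .$$

For $n=2$ and $\alpha=0$ it yields the operator of the Hunter–Zheng equation (3),

$$-(\partial^{-2}w)\,\partial+\tfrac12(\partial^{-1}w)-\tfrac12\,\partial^{-1}\!\circ w .$$

These four operators are $-2B^{(1,\alpha)}$ and $-2B^{(2,0)}$ in the notation of [5].

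## 5 Conclusion

We have determined all the charges of the Harry Dym equation that can be reached by quadratures. The three series generated by the Casimirs of $\mathcal D_1$, the local charges and the single charge $G$ generate its universal Abelian covering. Together with $\ell$, they also freely generate its integrals of motion of iterated integral type. The three series and the Lax pairs of all their flows come from the negative powers of one operator, which settles the problem raised in [5].

The classification applies to every charge shared by the whole hierarchy, since such a charge is conserved by (1). It does not cover additional charges of an individual nonlocal flow, which are known to exist for the Hunter–Saxton form of (3) [21]. Nor does it cover quantities that cannot be obtained by finitely many quadratures, such as eigenfunctions at a fixed $\lambda\ne0$.
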